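# The unatomic regime of $N$ resonant bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three resonantly interacting bosons have a continuous scale symmetry when the effective dimension $D$ lies between $2$ and $D_c=2.30$. We extend this unatomic regime to any number $N$ of atoms: the wave function obeys a short-distance power law up to a critical dimension $D_N>2$, where collapse sets in. We prove that $2.11<D_4<2.26$, and that for $2.26\le D<D_c$ pair forces bind infinitely many tetramers but no trimer. For large $N$ we prove that $N(D_N-2)\to0.931$, a constant fixed by the Townes soliton, and we obtain the limiting exponent throughout the unatomic window.

## I. Introduction

Continuous scale symmetry shows itself through power laws, as in the unparticles of Georgi and the unnuclei of Hammer and Son [1]. For bosons at infinite scattering length, the Efimov effect [2] breaks it to a discrete symmetry. If a squeezed trap is modelled by a noninteger dimension $D$, the Efimov effect of three identical bosons disappears below $D_c=2.30$ [3].

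Rosa, Francisco, Frederico, Krein and Yamashita [4] studied the resulting *unatomic* regime. They found a power law for the trimer wave function when $2<D<D_c$, and showed that it dominates the momentum tail below $\overline D=2.292$. The analysis has since been extended to unequal masses [5] and to the transition point itself [6]. These works all concern three atoms. They leave open whether the symmetry survives in a larger system.

In this article we treat $N$ identical bosons with resonant pair interactions, and prove three results.

First, for each $N$ and $D$, either the system collapses or its wave function, averaged over a cluster of size $R\to0$, behaves as

$$
R^{\,s_N+1-(N-1)D/2+o(1)} \tag{1}
$$

with a real scale parameter $s_N$. Let $D_N$ be the infimum of the dimensions in $(2,3)$ at which collapse occurs. Then $2<D_{N+1}\le D_N$ and $D_3=D_c$.

Second, one more atom already narrows the window:

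$$
2.11<D_4<2.26 . \tag{2}
$$

For $2.26\le D<D_c$, a range that contains $\overline D$, a momentum cutoff turns the collapse into infinitely many tetramer levels accumulating at zero energy.

Third, the problem can be solved at large $N$. Let $a_*\simeq11.70$ be the best constant in the planar inequality $\|\nabla f\|_2^2\|f\|_2^2\ge\frac{a_*}{2}\|f\|_4^4$, which the Townes soliton saturates [7]. Then

$$
\lim_{N\to\infty}N(D_N-2)=\frac{a_*}{4\pi}\simeq0.931 . \tag{3}
$$

For $D=2+a/(4\pi N)$ with $0<a<a_*$,

$$
\lim_{N\to\infty}\frac{s_N}{N}=e(a)\equiv\frac12\inf_{\|f\|_2=1}\int_{\mathbb R^2}\Big(|\nabla f|^2+x^2|f|^2-\frac a2|f|^4\Big). \tag{4}
$$

Four-body Efimov effects are known for mass-imbalanced fermions [8], and for bosons with a three-body resonance below two dimensions [9]. Limits with $N(D-2)$ fixed have relativistic analogues at large charge, where a critical charge can also appear [10]. The constant $a_*$ governs the binding of planar droplets, as predicted by Rajeev and by Hammer and Son [11] and proved by Frank and Seiringer [12]. We use that theorem and one of Junge and Visconti [13]. Both concern exactly two dimensions and are stated in Appendix B.

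Section II defines the $N$-atom problem, and Sec. III derives Eq. (1). Section IV treats three and four atoms, and Sec. V treats large $N$. Section VI summarizes the results and their limits. The appendices contain the integrals and operator estimates.

## II. $N$ atoms at the unitarity limit

We set $\hbar=m=1$ and $D=2+2\nu$, with $0<\nu<1/2$. To the pair $\alpha=(ij)$ we attach the unit vector $e_\alpha=(e_i-e_j)/\sqrt2\in\mathbb R^N$ and the scaled separation $y_\alpha=e_\alpha\cdot x$. For $\alpha\ne\beta$, the overlap $c=|e_\alpha\cdot e_\beta|$ is $1/2$ if the pairs share an atom and $0$ otherwise.

At infinite scattering length, the Bethe-Peierls condition gives an attractive pair $T$ matrix. Its strength at energy $-\lambda$ is

$$
\frac{(2\pi)^{D/2}}{|\Gamma(-\nu)|}\lambda^{-\nu}=(2\pi)^{D/2}c_\nu\int_0^\infty\tau^{\nu-1}e^{-\lambda\tau}d\tau,\qquad c_\nu=\frac{\nu\sin\pi\nu}{\pi}. \tag{5}
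$$

The multiple-scattering series for the imaginary-time propagator is therefore a sum over *histories*. A history alternates free flights of duration $u_j$ with collisions of duration $\tau_j$, during which the pair $\alpha_j$ moves as one particle. Consecutive pairs are distinct. The planar version of this series is studied in Ref. [14].

Start from a normalized Gaussian whose covariance matrix in each Cartesian direction is $C$. A free flight changes $C$ into $C+u$. A collision sets $y_\alpha=0$. This produces the factor $(2\pi\sigma)^{-D/2}$, with $\sigma=e_\alpha^TCe_\alpha$, and the change

$$
C\to C-\frac{Ce_\alpha e_\alpha^TC}{\sigma}+\tau\,(1-e_\alpha e_\alpha^T). \tag{6}
$$

Integrating over the final positions at time $t$ gives

$$
Z(t;C)=1+\sum_{n\ge1}\ \sum_{\alpha_j\ne\alpha_{j+1}}\ \int_{\sum(u_j+\tau_j)\le t}\ \prod_{j=1}^n\frac{c_\nu\,\tau_j^{\nu-1}}{\sigma_j^{1+\nu}}\,du_j\,d\tau_j . \tag{7}
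$$

Every term is positive and makes sense for real $D$. We take Eq. (7) as the definition of the $N$-atom problem. It is the same continuation in $D$ that underlies the Skorniakov-Ter-Martirosian (STM) equation of Ref. [4].

The quantity $Z(t;R^2)$ is the wave function evolved from a uniform state, averaged over a Gaussian cluster of size $R$. We write $Z(t)=Z(t;1)$, and say that the system *collapses* if $Z(t)=\infty$ for all $t>0$.

Only pair forces enter Eq. (7). The bound trimer of Ref. [4] carries an additional three-body scale $\kappa_0$, which we do not introduce.

## III. $N$-atom scale parameter

The weights in Eq. (7) are dimensionless, so $Z(\lambda t;\lambda C)=Z(t;C)$.

The first two terms of Eq. (6) define the quadratic form $v\mapsto\min_z(v-ze_\alpha)^TC(v-ze_\alpha)$. This form increases with $C$ and lies between $0$ and $C$. Hence $Z(t;C)$ decreases with $C$. For the initial value $C=1$, the covariance at time $t$ is at most $1+t$, and

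$$
u_j\le\sigma_j\le1+t_j , \tag{8}
$$

where $t_j$ is the starting time of collision $j$.

Each $\sigma_j$ is the variance of the $j$th separation conditioned on the earlier ones. Thus $\sigma_1\cdots\sigma_n$ is the determinant of their joint covariance matrix. For $C=\lambda$, this matrix has the form $M+\lambda G$, with $M,G\ge0$ and $\operatorname{rank}G\le N$. For $\lambda\ge1$ we have $\det(M+\lambda G)\le\lambda^N\det(M+G)$. Together with scaling, this gives

$$
Z(\lambda t)\le\lambda^{ND/2}Z(t),\qquad\lambda\ge1 . \tag{9}
$$

Since $Z$ increases with $t$, it is either infinite for all $t>0$, or finite for all $t$ and polynomially bounded.

Next we join a history on $[0,t]$ to one on $[t,t+t']$. If the collisions adjacent to the junction involve different pairs, or one of them is absent, the result is a history with a free flight at time $t$.

If they involve the same pair, the second has $\sigma=u$, the gap between them. The two collisions and the gap then act on $C$ as a single collision. Let this collision extend from $t-p$ to $t+q$. Its total weight is

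$$
c_\nu^2\int_0^p\!d\tau\int_0^q\!d\tau'\frac{(\tau\tau')^{\nu-1}}{(p+q-\tau-\tau')^{1+\nu}}
=\frac{c_\nu^2q^\nu}{\nu}\int_0^p\frac{\tau^{\nu-1}(p-\tau)^{-\nu}}{p+q-\tau}d\tau=c_\nu(p+q)^{\nu-1}.
$$

This is exactly the weight of one collision of duration $p+q$. Joining therefore reproduces all histories on $[0,t+t']$ with their correct weights. The covariance at the junction is at most $1+t$, so

$$
Z(t+t')\ge Z(t)\,Z\!\Big(\frac{t'}{1+t}\Big). \tag{10}
$$

Thus $\ln Z$ is an increasing, superadditive function of $\ln(1+t)$. In the absence of collapse, Fekete's lemma and Eq. (9) show that

$$
\gamma_N=\lim_{t\to\infty}\frac{\ln Z(t)}{\ln t}\quad\text{exists, with}\quad 0\le\gamma_N\le\frac{ND}{2}. \tag{11}
$$

We put $\gamma_N=\infty$ in the case of collapse. Since $Z(t;R^2)=Z(t/R^2)$, Eq. (11) is the power law (1), with

$$
s_N=\frac{(N-1)D}{2}-1-2\gamma_N . \tag{12}
$$

Adding an atom only adds histories. Hence $\gamma_{N+1}\ge\gamma_N$, and collapse of $N$ atoms implies collapse of $N+1$. The inequality $D_N>2$ is proved in Sec. V C.

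## IV. Three and four atoms

A rotationally invariant function of $N-1$ Jacobi momenta depends only on their Gram matrix $\mathcal G$. The Gaussian rules of Sec. II are reproduced by the Wishart measure, proportional to $(\det\mathcal G)^{(D-N)/2}d\mathcal G$. This measure is positive and locally finite for $D>N-2$. For $N\le4$ we therefore have an ordinary Hilbert space at every $D>2$.

We remove the center of mass, which does not affect the $\sigma_j$. Write the set of Jacobi momenta as $P=(p_\alpha,Q_\alpha)$, with $p_\alpha$ conjugate to $y_\alpha$. The STM equation at energy $-\lambda/2$ is $S_\lambda\eta=\eta$, where

$$
\langle\eta,S_\lambda\eta\rangle=\frac{\pi^{-D/2}}{|\Gamma(-\nu)|}\sum_{\alpha\ne\beta}\int\frac{\eta_\alpha(Q_\alpha)\,\eta_\beta(Q_\beta)\,dP}{(Q_\alpha^2+\lambda)^{\nu/2}(P^2+\lambda)(Q_\beta^2+\lambda)^{\nu/2}} \tag{13}
$$

on $\bigoplus_\alpha L^2(dQ_\alpha)$. The kernel is positive and increases as $\lambda\downarrow0$. We claim that

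$$
\|S_0\|<1\ \Rightarrow\ \text{no collapse},\qquad \|S_0\|>1\ \Rightarrow\ \text{collapse}. \tag{14}
$$

To see this, weight the final positions in Eq. (7) by $e^{-x^2/2}$. This multiplies each history by a factor between $(2+t)^{-ND/2}$ and $1$. The Laplace transform of the $n$-collision term is then $\langle\varphi,S_\lambda^{n-1}\varphi\rangle$, with $\varphi$ continuous, strictly positive and square integrable. If $\|S_0\|<1$, the sum over $n$ converges.

If $\|S_0\|>1$, then for small $\lambda$ there is a bounded $\eta\ge0$ of compact support with $\langle\eta,S_\lambda\eta\rangle>\|\eta\|^2$. Its even moments $\langle\eta,S_\lambda^{2k}\eta\rangle$ grow exponentially. Those of $\varphi$ do too, since $\varphi$ dominates a multiple of $\eta$. The Laplace transform diverges, which excludes polynomial growth of $Z$.

Let $I_N(c)$ be the Rayleigh quotient of one block of $S_0$ on the function $|Q|^{-(N-2)D/2}$, cut off over an increasingly long interval of $\ln|Q|$. Appendix A gives

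$$
I_3(c)=\sin(\pi\nu)\;{}_2F_1\big(\nu+\tfrac12,\nu+\tfrac12;1+\nu;c^2\big). \tag{15}
$$

For $N=3$, the power $|Q|^{-D/2}$ is a positive generalized eigenfunction of each block. The Schur test then gives $\|S_0\|=2I_3(1/2)$, which increases with $\nu$ term by term. The condition $2I_3(1/2)=1$ is the three-boson characteristic equation at vanishing scale parameter [3,4]. Hence $D_3=D_c$.

For $N=4$, each block conserves a momentum $k$, the component of $P$ orthogonal to $e_\alpha$ and $e_\beta$. Write $Q_\alpha=(q_\alpha,k)$. Setting $k=0$ in the denominators enlarges the kernel, so the Schur test with $|q|^{-D/2}$ bounds the block by $I_3(c)$. Each pair overlaps four pairs and is disjoint from one. Therefore

$$
4I_4(\tfrac12)+I_4(0)\le\|S_0\|\le4I_3(\tfrac12)+I_3(0). \tag{16}
$$

Appendix A shows that the right side is below $0.96$ for $D\le2.11$, and that the left side exceeds $1.007$ for $2.26\le D\le2.30$. Both sides are continuous in $D$, so Eq. (2) follows. For $D\ge2.30$ three atoms already collapse. Four atoms thus collapse throughout $2.26\le D<3$.

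Now let $2.26\le D<D_c$, and regularize Eq. (13) by requiring $|Q_\alpha|\le\Lambda$. There is no dimer, since Eq. (5) has no pole. There is no trimer, since $2I_3(1/2)<1$. Let $\mu_j(\lambda)$ be the $j$th highest min-max value of the regularized four-atom operator on bosonic states. It is continuous for $\lambda>0$ and tends to zero as $\lambda\to\infty$.

Choose a symmetric trial function, supported in a shell of $|Q|$, whose Rayleigh quotient for $S_0$ exceeds one. Its dilations toward $Q=0$ have the same quotient and tend weakly to zero. So $j$ widely separated dilations span a space on which the form of $S_0$ exceeds one. It follows that $\mu_j(\lambda)>1$ for small $\lambda$, and $\mu_j(\lambda_j)=1$ for some $\lambda_j>0$.

For every $\lambda>0$ the essential spectrum lies strictly below one (Appendix A). Each $\lambda_j$ therefore gives a bound state, and the $\lambda_j$ can accumulate only at zero. This is a four-body Efimov effect in a range where there is no three-body one.

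## V. Many atoms

For $N\ge5$ the positive measure of Sec. IV is no longer available. We instead bound the series (7) on both sides by series of planar operators.

### A. Comparison with a planar trap

We use the coordinates $x/\sqrt{1+t}$ and the time $\ln(1+t)$. This is the imaginary-time form of the usual mapping to a harmonic trap [15].

Let $v_j$ and $z_j$ be the new durations of flight $j$ and collision $j$, and put $\tilde\sigma_j=\sigma_j/(1+t_j)$. Each factor of Eq. (7) becomes $\omega_j\,dv_j\,dz_j$, with

$$
\omega=c_\nu\,e^{\nu z}(1-e^{-z})^{\nu-1}\tilde\sigma^{-1-\nu}.
$$

Equation (8) now reads $1-e^{-v}\le\tilde\sigma\le1$. Using $ze^{-z}\le1-e^{-z}\le z$, we find

$$
\frac{c_\nu z^{\nu-1}}{\tilde\sigma}\le\omega\le\frac{c_\nu z^{\nu-1}}{\tilde\sigma}\,v^{-\nu}e^{v+z}. \tag{17}
$$

The power $\tilde\sigma^{-1}$ is the one produced by Gaussian integration in the plane.

On $L^2(\mathbb R^{2N})$ define

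$$
L=\sum_{i=1}^N l_i,\qquad l=-\tfrac12\nabla^2+\tfrac18x^2-\tfrac12 .
$$

Let $\Omega$ be the normalized ground state, with $L\Omega=0$. Let $R_\alpha$ be $\sqrt{2\pi}$ times the restriction to $y_\alpha=0$, and let $L_\alpha$ be $L$ without the oscillator in $y_\alpha$. The rescaled free motion is an Ornstein-Uhlenbeck process, which becomes $e^{-vL}$ after conjugation by $\Omega$. Consequently

$$
\prod_j\tilde\sigma_j^{-1}=\Big\langle\Omega,\prod_jR_{\alpha_j}^*e^{-z_jL_{\alpha_j}}R_{\alpha_j}e^{-v_jL}\,\Omega\Big\rangle, \tag{18}
$$

with later factors on the left.

For $\theta>0$, put $h=\bigoplus_\alpha(L_\alpha+\theta)$. Let $X(v)$ be the operator matrix with zero diagonal and entries $X_{\alpha\beta}(v)=R_\alpha e^{-v(L+\theta)}R_\beta^*$. For $\mu=0$ or $\nu$, define

$$
K_\mu=\frac{\nu}{\Gamma(1-\nu)}\,h^{-\nu/2}\int_0^\infty v^{-\mu}X(v)\,dv\;h^{-\nu/2}. \tag{19}
$$

These operators are symmetric and have nonnegative kernels in position space.

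Consider $\widetilde Z(\theta)=\theta\int_0^\infty Z(t)(1+t)^{-\theta-1}dt$, which is finite for $\theta>\gamma_N$ and infinite for $\theta<\gamma_N$. It equals the sum over histories of unrestricted duration, each weighted by $e^{-\theta\sum(v_j+z_j)}$.

Let $\phi=(R_\alpha\Omega)_\alpha$, a strictly positive eigenvector of $h$. By Eqs. (17) and (18), the $n$-collision term of $\widetilde Z(\theta)$ is at least a fixed multiple of $\langle\phi,K_0^{n-1}\phi\rangle$. That of $\widetilde Z(\theta+1)$ is at most a fixed multiple of $\langle\phi,K_\nu^{n-1}\phi\rangle$. The argument used for Eq. (14) gives

$$
\|K_0\|>1\ \Rightarrow\ \gamma_N\ge\theta,\qquad\|K_\nu\|<1\ \Rightarrow\ \gamma_N\le\theta+1 . \tag{20}
$$

### B. Lower bound and collapse

We use a product trial state, as in the planar problem [11,12]. Take a normalized $f\ge0$ in $C_c^\infty(\mathbb R^2)$, and set $\xi_\alpha=R_\alpha f^{\otimes N}$. Write $J=\int f^4$ and $\bar l=\langle f,lf\rangle$.

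Since $R_\alpha^*R_\alpha=4\pi\delta(x_i-x_j)$, we have $\|\xi_\alpha\|^2=4\pi J$. For disjoint pairs,

$$
\langle\xi_\alpha,X_{\alpha\beta}(v)\xi_\beta\rangle=\Big[4\pi\!\int\! f^2(e^{-vl}f)^2\Big]^2\langle f,e^{-vl}f\rangle^{N-4}e^{-v\theta}.
$$

Each pair is disjoint from $\binom{N-2}{2}$ others, and the remaining terms are nonnegative.

Take $\theta=N\zeta$ with $\zeta>0$ fixed. Jensen's inequality gives $\langle f,e^{-vl}f\rangle\ge e^{-v\bar l}$ and $\langle\xi,h^\nu\xi\rangle\le(c_0N)^\nu\|\xi\|^2$, where $c_0$ depends only on $f$ and $\zeta$. We test $K_0$ on $h^{\nu/2}\xi$, rescale $v$ by $1/N$, and apply Fatou's lemma. Uniformly in $\nu$, the result is

$$
\|K_0\|\ge[1-o(1)]\,\frac{\nu\,(c_0N)^{-\nu}}{\Gamma(1-\nu)}\,\frac{2\pi NJ}{\bar l+\zeta}. \tag{21}
$$

For $\nu=a/(8\pi N)$, the right side tends to $aJ/[4(\bar l+\zeta)]$. Equation (20) then gives

$$
\liminf_{N\to\infty}\frac{\gamma_N}{N}\ge\sup_f\Big(\frac a4J-\bar l\Big)=\frac{1-e(a)}{2}, \tag{22}
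$$

where the last step uses the rescaling $x\to\sqrt2\,x$.

If $a>a_*$, a sufficiently concentrated approximation to the Townes profile has $aJ/4>\bar l+2$. Choosing $\zeta=2$ gives $\gamma_N\ge2N>ND/2$ for large $N$. By Eq. (11), this means collapse.

The factor depending on $\nu$ in Eq. (21) is log-concave, and at $\nu=1/2$ the bound grows as $\sqrt N$. The bound thus exceeds one on the whole intervening interval. For $a>a_*$ and large $N$, the system collapses at every $D$ with $2+a/(4\pi N)\le D<3$.

### C. Upper bound and the unatomic window

Let $H_0=P^2/2$ and $h_0=\bigoplus_\alpha Q_\alpha^2/2$ be the free planar kinetic energies, now including the center of mass. Define

$$
F_\mu=h_0^{-\mu/2}\big(R_\alpha H_0^{\mu-1}R_\beta^*\big)_{\alpha\ne\beta}\,h_0^{-\mu/2}.
$$

Appendix B proves

$$
\|F_\nu\|\le7N^2,\qquad\|F_\nu\|\le[1+o(1)]\,\frac{8\pi}{a_*}N^{1+4\nu}, \tag{23}
$$

uniformly in $\nu$.

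For $\theta=N/2$, the oscillator potentials in $L+\theta$ and $h$ are nonnegative. By the Feynman-Kac formula, the kernel of $K_\nu$ is then bounded by that of $\nu F_\nu$. So there is no collapse when $\nu\|F_\nu\|<1$.

The first bound in Eq. (23) gives $D_N>2$ for every $N$. The second excludes collapse throughout $2<D\le2+a/(4\pi N)$, for any $a<a_*$ and large $N$. With Sec. V B, this proves Eq. (3).

To find the exponent we need a smaller $\theta$. Fix $a<a'<a_*$ and $\delta>0$. Appendix B shows that, for large $N$,

$$
\|K_\nu\|<1\quad\text{when}\quad\nu=\frac{a}{8\pi N},\quad\theta=N\Big[\frac{1-e(a')}{2}+\delta\Big]. \tag{24}
$$

The function $e$ is concave and finite on $(0,a_*)$, hence continuous. Using Eq. (20) and letting $a'\downarrow a$ and $\delta\downarrow0$, we obtain the upper bound that matches Eq. (22). Thus $\gamma_N/N\to[1-e(a)]/2$, and Eq. (12) gives Eq. (4).

The limiting scale parameter falls from $e(0)=1$ and vanishes as $(a_*-a)^{1/2}$ at the edge of the window [16].

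## VI. Summary

We have extended the unatomic regime from three atoms to any number. Every $N$ has a nonempty window $2<D<D_N$ with a short-distance power law. The four-atom window is strictly narrower than the three-atom one. In particular, at $\overline D=2.292$ four atoms are already in an Efimov regime.

At large $N$ we found the edge of the window and the exponent inside it to leading order. Equivalently, as $D\to2$, the largest number of atoms that retains continuous scale symmetry is asymptotic to $0.931/(D-2)$.

Some questions remain open. We have only bracketed $D_4$, and have not determined the ratio of successive tetramer energies. For fixed $N\ge4$ we have not proved that there is a single transition. Any further transitions lie in $(2.11,2.26)$ for $N=4$, and within $o(1/N)$ of $D_N$ at large $N$. Finally, the results concern the noninteger-dimension model. A real trap is three dimensional at distances below its oscillator length.

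## Appendix A: Three- and four-atom kernels

### 1. The quotients $I_N(c)$

On functions of $|Q|$, the form of each block of $S_0$ is a convolution in $\ln|Q|$ with a positive kernel. Thus $I_N(c)$ is the ratio of the coefficients of the logarithmic divergences of the form and of the squared norm.

Put $2b=(N-2)D/2+\nu$. Introduce Feynman parameters $s$, $s'$ and $1-s-s'$ for $|Q_\alpha|^{-2b}$, $|Q_\beta|^{-2b}$ and $P^{-2}$. Gaussian integration gives

$$
I_N(c)=\mathcal N\int_{s+s'\le1}\frac{(ss')^{b-1}\,ds\,ds'}{[(1-s)(1-s')-c^2ss']^{1+\nu}},\qquad
\mathcal N=\frac{\nu\,\Gamma\big((N-2)D/2\big)}{\Gamma(1-\nu)\,\Gamma(b)^2}.
$$

Set $x=s/(1-s)$, $w=xs'/(1-s')$ and $d=b-\nu$. The integral over $x$ is of Euler type, and leaves

$$
I_N(c)=\mathcal N\,B(d,d)\int_0^1\frac{w^{b-1}\,{}_2F_1(d,d;2d;1-w)}{(1-c^2w)^{1+\nu}}\,dw . \tag{A1}
$$

For $N=3$ we have $b=\nu+\frac12$ and $d=\frac12$. Expand in $c^2$ and use

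$$
\int_0^1w^{p-1}{}_2F_1(\tfrac12,\tfrac12;1;1-w)\,dw=\frac{\Gamma(p)^2}{\Gamma(p+\frac12)^2}.
$$

This yields Eq. (15).

At $\nu=0.15$ and $c=1/2$, the series in Eq. (15) begins $1+0.0918+0.0145$, and successive terms decrease by a factor of at least four. Its sum therefore lies between $1.106$ and $1.13$. Hence $2I_3(1/2)>1$ for $\nu\ge0.15$. For $\nu\le0.055$, the right side of Eq. (16) is below $0.173\,(4\times1.13+1)<0.96$.

For $N=4$ we have $b=1+3\nu/2$ and $d=1+\nu/2$. The coefficients $(d)_k^2/[(2d)_k\,k!]$ increase with $d$. The hypergeometric function in Eq. (A1) is thus at least its value at $d=1$, which is $\ln(1/w)/(1-w)$. Expanding in $c^2$ and keeping four terms gives

$$
4I_4(\tfrac12)+I_4(0)\ge\mathcal N B(d,d)\Big[5\psi'(b)+4\sum_{j=1}^3\frac{(1+\nu)_j}{4^j\,j!}\psi'(b+j)\Big], \tag{A2}
$$

where $\psi$ is the digamma function.

At $\nu=0.13$ the required values are

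$$
\Gamma(2.26)=1.13954,\quad\Gamma(0.87)=1.09407,\quad\Gamma(1.195)=0.91951,
$$
$$
\Gamma(1.065)=0.96643,\quad\Gamma(2.13)=1.06212,
$$

and $\psi'(b+j)=1.2748,\ 0.5745,\ 0.3670,\ 0.2690$ for $j=0,1,2,3$. The prefactor in Eq. (A2) exceeds $0.1408$ and the bracket exceeds $7.154$. Their product exceeds $1.007$.

The bound increases on $0.13\le\nu\le0.15$. The factor $\nu$ has logarithmic derivative above $6$. The only decreasing factors are $1/\Gamma(1-\nu)$, $B(d,d)$ and $\psi'(b+j)$, whose logarithmic derivatives are at least $-1$, $-1$ and $-3$, respectively.

### 2. Essential spectrum

Each block of the regularized four-atom operator belongs to one of the seven partitions of the atoms into two clusters. Write the operator as $\sum_aS^{(a)}$ accordingly. For $D<D_c$, each term has norm at most $\max\{2I_3(1/2),I_3(0)\}<1$. The essential norm of the sum obeys the same bound if $S^{(a)}S^{(b)}$ is compact for $a\ne b$.

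To prove compactness, approximate $(P^2+\lambda)^{-1}$ uniformly by polynomials on the bounded integration region. By the Schur test, this approximates each block in norm. Next average over the angle between the components of $q_\alpha$ and $q_\beta$ transverse to $k$. The block becomes a finite sum of terms $UV^*$. Here $U$ and $V$ map a function of $|k|$ to its product with a bounded, compactly supported function of $Q$.

In a product of blocks from different partitions, the two conserved momenta $k,k'$ are independent linear coordinates for the intermediate $Q$. The middle factor $V^*U'$ then has a bounded, compactly supported kernel in $|k|$ and $|k'|$. It is Hilbert-Schmidt, so the product is compact.

## Appendix B: Planar estimates

Below, "const" denotes a number independent of $N$ and $\nu$. We use two known theorems.

*Frank and Seiringer* (Ref. [12], Theorem 1 and Sec. 2). Let $-E_N$ be the ground-state energy of $N$ planar bosons with zero-range interactions. Then $N^{-1}\ln(E_N/E_2)\to8\pi/a_*$. By the definition of that Hamiltonian, permutation-symmetric $\xi$ satisfy

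$$
\sum_{\alpha\ne\beta}\langle\xi_\alpha,R_\alpha(H_0+E_N)^{-1}R_\beta^*\xi_\beta\rangle\le\Big\langle\xi,\ln\frac{h_0+E_N}{E_2}\,\xi\Big\rangle . \tag{B1}
$$

*Junge and Visconti* [13]. Let $w$ be a smooth radial probability density supported in the unit disk, and put $w_N(y)=N^{2\kappa}w(N^\kappa y)$ with any fixed $\kappa>0$. For $0<a'<a_*$, the ground-state energy of

$$
\sum_i(-\nabla_i^2+x_i^2)-\frac{a'}{N-1}\sum_{i<j}w_N(x_i-x_j) \tag{B2}
$$

is $2Ne(a')+o(N)$. Since the ground state is positive, this holds with or without Bose symmetry.

### 1. Proof of Eq. (23)

In momentum space,

$$
\langle\xi,F_\mu\xi\rangle=\frac1\pi\sum_{\alpha\ne\beta}\int\frac{r^\mu}{P^2}\,\xi_\alpha(Q_\alpha)\xi_\beta(Q_\beta)\,dP,\qquad r=\frac{P^2}{|Q_\alpha||Q_\beta|}\ge1 .
$$

Setting the conserved momenta of a block to zero enlarges its kernel. We then have $q_\alpha^2+q_\beta^2\le\frac32P^2$ and $d^2p_\alpha\le\frac43d^2q_\beta$. The Schur test with $1/|q|$ bounds each block of $F_{1/2}$ by

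$$
\frac43\sqrt{\frac32}\int_0^\infty\frac{dx}{x^{3/4}(1+x)^{1/2}}<13 .
$$

There are fewer than $N^2/2$ pairs, so $\|F_\mu\|\le\|F_{1/2}\|\le7N^2$ for $0\le\mu\le1/2$. The inequality $r^\nu\le N^{4\nu}(1+N^{-2}r^{1/2})$ then gives

$$
\|F_\nu\|\le N^{4\nu}\big(\|F_0\|+7\big). \tag{B3}
$$

To bound $F_0$, it suffices to consider nonnegative symmetric $\xi$, because the kernel is positive. We localize in $\ln|Q|$, as in Ref. [12]. Take $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi^2=1$. Put $\chi_y=W^{-1/2}\chi\big((\ln|Q|-y)/W\big)$, so that $\int\chi_y^2\,dy=1$.

The kernel of $F_0-\int\chi_yF_0\chi_y\,dy$ is that of $F_0$ multiplied by

$$
\tfrac12\int[\chi_y(Q_\alpha)-\chi_y(Q_\beta)]^2dy\le\text{const}\,\frac{\ln^2r}{W^2}\le\text{const}\,\frac{r^{1/2}}{W^2}.
$$

The localization error is thus at most $\text{const}\,N^2/W^2$ in norm.

Since $F_0$ commutes with dilations, each piece $\chi_y\xi$ can be moved to the range $NE_N\le h_0\le NE_Ne^{4W}$. There $H_0^{-1}\le(1+1/N)(H_0+E_N)^{-1}$, and Eq. (B1) gives

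$$
\|F_0\|\le\Big(1+\frac1N\Big)\Big[\ln\frac{E_N}{E_2}+\ln(1+Ne^{4W})\Big]+\text{const}\,\frac{N^2}{W^2}.
$$

With $W=N^{2/3}$, the right side is $8\pi N/a_*+o(N)$. Equation (B3) completes the proof.

### 2. Proof of Eq. (24)

Split the integral in Eq. (19) at $v_0=N^{-p}$, with $p\ge7$ fixed, and write $K_\nu=K^<+K^>$. We show that each part has norm below one, and that the two act on almost orthogonal states. Throughout, $\theta\ge1$ and $N^\nu\to1$.

*Short flights.* Replacing both factors $h^{-\nu/2}$ by $(h+N)^{-\nu/2}$ costs at most a factor $(1+N)^\nu$ in norm. As position-space kernels, $(h+N)^{-\nu/2}\le h_0^{-\nu/2}$ and $e^{-v(L+\theta)}\le e^{vN/2}e^{-vH_0}$. Hence

$$
\|K^<\|\le(1+N)^\nu e^{v_0N/2}\,\nu\|F_\nu\|\le a/a_*+o(1). \tag{B4}
$$

*Long flights.* Put $\nu'=a'/[8\pi(N-1)]$ and $\kappa=p+2$. After the rescaling $x\to\sqrt2\,x$, the result for Eq. (B2) and our choice of $\theta$ give

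$$
L+\theta\ge2\pi\nu'\sum_\alpha w_N(y_\alpha)
$$

for large $N$. Since $\int w_N=1$, the Cauchy-Schwarz inequality implies

$$
\Big\|(L+\theta)^{-1/2}\sum_\alpha\sqrt{2\pi}\,w_N(y_\alpha)\xi_\alpha\Big\|^2\le\frac{\|\xi\|^2}{\nu'} . \tag{B5}
$$

Restoring the nonnegative diagonal terms of $X$, we also have

$$
\int_{v_0}^\infty\langle\xi,X(v)\xi\rangle\,dv\le\Big\|(L+\theta)^{-1/2}e^{-v_0(L+\theta)/2}\sum_\alpha\sqrt{2\pi}\,\delta(y_\alpha)\xi_\alpha\Big\|^2 .
$$

Differentiating the oscillator heat kernel gives $\|e^{-v_0l/2}(\delta-w_N)\|\le\text{const}\,N^{-\kappa}/v_0$. Replacing every $\delta$ by $w_N$ therefore changes the last norm by at most $\text{const}\,\|\xi\|/N$.

By Eq. (B5), the form of $\int_{v_0}^\infty X\,dv$ is at most $[1+o(1)]/\nu'$. Its kernel is nonnegative, so its norm obeys the same bound. Using $v^{-\nu}\le v_0^{-\nu}\to1$ and $h\ge1$, we obtain

$$
\|K^>\|\le a/a'+o(1). \tag{B6}
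$$

*Separation of scales.* Let $\Pi_{\le A}$ and $\Pi_{\ge A}$ be spectral projections of $h$, with $A\ge1$. The $s$ states of $l$ have energies $k=0,1,2,\dots$, and each has density $1/(2\pi)$ at the origin. Thus $R_\alpha e^{-vL}R_\alpha^*=e^{-vL_\alpha}/(1-e^{-v})$. Splitting the exponential in $X$ into two halves gives

$$
\|X_{\alpha\beta}(v)\Pi_{\ge A}\|\le\frac{e^{-vA/2}}{1-e^{-v}} . \tag{B7}
$$

For $\xi=\Pi_{\le A}\xi$ and $v\le1$, write $e^{-v(L+\theta)}R_\beta^*\xi_\beta=m_v(y_\beta)\,\eta$. Here $\eta=e^{-vh}\xi_\beta$ and $\|m_v\|^2=(1-e^{-2v})^{-1}$.

Let $q$ be the coordinate orthogonal to $y_\beta$ in the plane of $e_\alpha$ and $e_\beta$. At any fixed $q$, the squared norm of $\eta$ in its other variables is at most $\text{const}\,A\|\xi_\beta\|^2$. Indeed, the projection onto $l\le A$ is bounded by $e^{1-l/A}$, whose diagonal is at most $\text{const}\,A$. On the surface $y_\alpha=0$, the coordinate $q$ is a fixed multiple of $y_\beta$. Integrating over $y_\beta$ gives

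$$
\|X_{\alpha\beta}(v)\Pi_{\le A}\|\le\text{const}\,(A/v)^{1/2}. \tag{B8}
$$

Integrating Eqs. (B7) and (B8) over $v$ and summing over the pairs, we find

$$
\|K^>\Pi_{\ge N^{p+1}}\|\to0,\qquad\|K^<\Pi_{\le N^{p-6}}\|\to0 . \tag{B9}
$$

Finally, fix an integer $n$ with $(1+1/n)\,a/a'<1$. The shells $N^{p-6}<h<N^{p+1}$ are disjoint for $p=7,14,\dots,7n$. Any unit vector $\xi$ therefore has weight at most $1/n$ in one of them.

Use that $p$, and split $\xi=\xi_-+\xi_0+\xi_+$ into its parts below, inside and above the shell. Equations (B4), (B6) and (B9) give

$$
|\langle\xi,K_\nu\xi\rangle|\le\frac{a}{a'}\big(\|\xi_-+\xi_0\|^2+\|\xi_0+\xi_+\|^2\big)+o(1)\le\frac{a}{a'}\Big(1+\frac1n\Big)+o(1).
$$

The error is uniform in $\xi$, because only finitely many values of $p$ occur. This proves Eq. (24).
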